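```latex
\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{conj}{Conjecture}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{\bf\Large An Erd\H{o}s-Gallai Theorem for Integer Matrices with Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Erd\H{o}s-Gallai Theorem on long cycles bounds the number of edges of a graph in terms of its
order and circumference. We show that the same inequality holds for all integer matrices. If a matrix
of rank $r$ has $m$ nonzero, pairwise non-parallel columns, and each of its circuits has
$\ell_1$-norm at most $c$, then $m\leq cr/2$. There is no assumption on the entries or the
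subdeterminants. Equality holds for every reduced irreducible crystallographic root system, where $c$ is the
Coxeter number; complete graphs are the case of type $A$. The bound follows from a fractional
decomposition of the columns and their negatives into at most $r$ circuits, which we read off from a
periodic hyperplane arrangement. The decomposition also gives a weighted theorem that extends the
Bondy-Fan Theorem to weights of either sign depending on the direction of traversal. We strengthen the
bound to a sharp volume inequality, give a geometric criterion for equality, and deduce a sharp
Erd\H{o}s-Gallai Theorem for signed graphs.

\medskip
\noindent {\bf Keywords:} Erd\H{o}s-Gallai Theorem; Circumference; Integer matrix; Root system;
Signed graph
\end{abstract}

\section{The Erd\H{o}s-Gallai Theorem and an extension}

Graphs are finite and simple. The {\it circumference} of a graph is the largest length of a cycle in
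it. We begin with the classical bound for graphs without long cycles and its weighted form.

\begin{thm}[Erd\H{o}s and Gallai \cite{EG59}]\label{EG}
Let $c\geq 2$. A graph with $n$ vertices and no cycle longer than $c$ has at most $\frac{c(n-1)}{2}$
edges.
\end{thm}

\begin{thm}[Bondy and Fan \cite{BF91}]\label{BF}
If the edges of a $2$-edge-connected graph on $n\geq3$ vertices have nonnegative weights of total $W$,
then some cycle has weight at least $\frac{2W}{n-1}$.
\end{thm}

Both bounds are attained by complete graphs. Theorem \ref{EG} has been extended in several
directions. Kopylov \cite{K77} treated $2$-connected graphs, Luo \cite{L18} counted cliques in place
of edges, and Ning and Peng \cite{NP} related the lengths of paths and cycles to ratios of consecutive
clique counts. Localized versions appear in \cite{MT23,ACCZ}. For Eulerian digraphs, Mubayi and
Verstra\"ete \cite{MV26} obtained the sharp bound for paths, and Bai and Wu \cite{BW26} obtained the
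bound for cycles up to a constant factor.

The number $n-1$ in these theorems is the rank of the incidence matrix of a connected graph, and the
cycles are the minimal linear dependencies among its columns. The purpose of this note is to show that
nothing else about graphs is needed.

Let $A$ be an integer matrix with $m$ columns and rank $r\geq1$. We call $A$ {\it simple} if its
columns are nonzero and no two of them are parallel. Let $\Phi$ be the set of the $2m$ vectors
$\pm a$, where $a$ is a column of the simple matrix $A$. Deleting dependent rows does not change the
linear relations among the columns, so we always assume that $A$ has exactly $r$ rows.

\begin{definition}
A {\it positive dependency} is a nonzero function $z:\Phi\to\R_{\geq0}$ with
$\sum_{a\in\Phi}z(a)a=0$. It is a {\it circuit} if its support is minimal among the supports of
positive dependencies and its values are integers with greatest common divisor $1$. The {\it length}
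of a circuit is $|z|=\sum_{a\in\Phi}z(a)$. The {\it circumference} $c(A)$ is the largest length of a
circuit.
\end{definition}

Each pair $\{a,-a\}$ supports a circuit of length $2$, which we call {\it trivial}. The other circuits
correspond to the primitive integer vectors of minimal support in the kernel of $A$, and their lengths
are the $\ell_1$-norms of these vectors. Every positive dependency is a nonnegative combination of
circuits. To see this, repeatedly subtract the largest possible multiple of a circuit contained in
its support.

For a graph $G$, take one column $e_u-e_v$ for each edge $uv$. The nontrivial circuits are the cycles
of $G$, each with a direction of traversal, and $r\leq n-1$. Thus Theorem \ref{EG} is a special case
of our first result.

\begin{thm}\label{main}
Every simple integer matrix $A$ with $m$ columns and rank $r$ satisfies
\[
m\leq \frac{c(A)\,r}{2}.
\]
\end{thm}

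We show in Section \ref{sec:ext} that root systems attain this bound. Theorem \ref{main} is a
consequence of the following decomposition.

\begin{thm}\label{decomp}
Let $A$ be a simple integer matrix of rank $r$. There are numbers $\lambda_z\geq0$, indexed by the
circuits of $A$, such that
\[
\sum_z\lambda_z\,z(a)=1\quad\text{for all }a\in\Phi,\qquad\text{and}\qquad \sum_z\lambda_z\leq r.
\]
\end{thm}

The proof averages over the chambers of a periodic arrangement. For a graph, a point in a chamber
places the vertices on a circle. The idea of such averaging comes from the recent proof of the
Erd\H{o}s-S\'os Conjecture by GPT-6 Astra, especially in the form given by Frederickson \cite{F26},
which uses random cyclic orderings. Those arguments embed trees by working with intervals of an
ordering. Here two classical identities for polytopes take the place of the intervals, and they
produce circuits.

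Consider the hyperplanes $\{x\in\R^r: a\cdot x=k\}$ with $a\in\Phi$ and $k\in\Z$. The components of
their complement are called {\it chambers}. Since $\Phi$ spans $\R^r$, each chamber is the interior of
a polytope. The lattice $\Z^r$ permutes the chambers freely with finitely many orbits. Fix a set $\cP$
containing one chamber from each orbit. Up to a null set, these chambers partition the torus
$\R^r/\Z^r$, and so
\begin{equation}\label{total}
\sum_{P\in\cP}\vol(P)=1.
\end{equation}
For a chamber $P$ and $a\in\Phi$, let $k_{a,P}$ be the constant value of $\lfloor a\cdot x\rfloor$ on
$P$. Define the {\it gap function}
\[
g_{a,P}(x)=a\cdot x-k_{a,P}\qquad(x\in\R^r).
\]
Then $P$ is the set on which all its gap functions are positive, and $g_{-a,P}=1-g_{a,P}$. Put
\[
s_P(a)=\frac{\vol_{r-1}\big(\overline P\cap\{g_{a,P}=0\}\big)}{\|a\|_2},
\]
where $\vol_0$ counts points. We say that $a$ is a {\it wall} of $P$ if $s_P(a)>0$. As $A$ is simple,
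each facet of $\overline P$ belongs to exactly one wall $a$, and its inner unit normal is $a/\|a\|_2$.

\begin{proof}[Proof of Theorem \ref{decomp}]
We use three claims.

\begin{claim}\label{c1}
For every chamber $P$ and every $x\in\R^r$,
\[
\sum_{a\in\Phi}s_P(a)\,a=0\qquad\text{and}\qquad\sum_{a\in\Phi}s_P(a)\,g_{a,P}(x)=r\vol(P).
\]
\end{claim}

The first identity is Minkowski's relation: the unit normals of a polytope, weighted by the areas of
the facets, sum to zero. It shows that the left side of the second identity does not depend on $x$.
Take $x\in P$ and cut $\overline P$ into pyramids with apex $x$. The pyramid over the facet belonging
to $a$ has height $g_{a,P}(x)/\|a\|_2$, and hence volume $s_P(a)g_{a,P}(x)/r$. Summing these volumes
proves the claim.

\begin{claim}\label{c2}
For every $a\in\Phi$, we have $\sum_{P\in\cP}s_P(a)=1$.
\end{claim}

Since $a$ is a nonzero integer vector, $a\cdot x$ is uniformly distributed modulo $1$ when $x$ is
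uniform on the torus. So for $0<\varepsilon<1$,
\[
\varepsilon=\sum_{P\in\cP}\vol\{x\in P: g_{a,P}(x)<\varepsilon\}.
\]
The term of $P$ equals $\varepsilon s_P(a)+o(\varepsilon)$ as $\varepsilon\to0$. Dividing by
$\varepsilon$ and taking the limit proves the claim.

\begin{claim}\label{c3}
For every chamber $P$ and every circuit $z$, the function $\sum_a z(a)g_{a,P}$ is a constant
$\kappa_P(z)\geq1$.
\end{claim}

The linear terms cancel, so the function is the integer $-\sum_a z(a)k_{a,P}$. It is positive on $P$,
and the claim follows.

\smallskip
By Claim \ref{c1}, each $s_P$ is a positive dependency. Write $s_P=\sum_z\mu_{P,z}\,z$ with
$\mu_{P,z}\geq0$. Claims \ref{c3} and \ref{c1} give
\[
\sum_z\mu_{P,z}\leq\sum_z\mu_{P,z}\,\kappa_P(z)=\sum_{a\in\Phi}s_P(a)\,g_{a,P}(x)=r\vol(P).
\]
Set $\lambda_z=\sum_{P\in\cP}\mu_{P,z}$. Then $\sum_z\lambda_zz(a)=1$ for each $a$ by Claim \ref{c2},
and $\sum_z\lambda_z\leq r$ by \eqref{total}.
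\end{proof}

For a function $w:\Phi\to\R$, write $w(\Phi)=\sum_aw(a)$ and $w(z)=\sum_az(a)w(a)$. The next theorem
contains Theorem \ref{main}, which is the case $w\equiv1$.

\begin{thm}\label{weighted}
Let $A$ be a simple integer matrix of rank $r$, and let $w:\Phi\to\R$ satisfy $w(\Phi)>0$. Then some
circuit $z$ has $w(z)\geq w(\Phi)/r$.
\end{thm}

\begin{proof}
Theorem \ref{decomp} gives $w(\Phi)=\sum_z\lambda_zw(z)$. Hence $\max_zw(z)$ is positive, and
$w(\Phi)\leq r\max_zw(z)$.
\end{proof}

The weights may be negative, and $w(a)$ and $w(-a)$ are unrelated. A suitable choice of weights also
localizes Theorem \ref{main}, in the manner of the result of Malec and Tompkins \cite{MT23} for
graphs. For a column $a$, let $c(a)$ be the largest length of a circuit whose support contains $a$
or $-a$.

\begin{cor}\label{local}
Every simple integer matrix of rank $r$ satisfies $\sum_a\frac1{c(a)}\leq\frac r2$, where the sum is
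over its columns.
\end{cor}

\begin{proof}
Put $w(a)=w(-a)=1/c(a)$. Every circuit has weight at most $1$, so $w(\Phi)\leq r$ by Theorem
\ref{weighted}.
\end{proof}

\section{Short proofs of two classical theorems}

We first return to graphs. Give each edge $uv$ two real weights, $w(u,v)$ and $w(v,u)$, one for each
direction. A cycle traversed in a given direction collects the corresponding weights, and the closed
walk $uvu$ has weight $w(u,v)+w(v,u)$. If the sum $W'$ of all the weights is positive, Theorem
\ref{weighted} gives a directed traversal of a cycle, or a walk $uvu$, of weight at least $W'/(n-1)$.
Theorem \ref{BF} is the symmetric nonnegative case, once the trivial circuits are dealt with.

\medskip
\noindent{\bf A short proof of Theorem \ref{BF}.}
We may assume $W>0$. Put $L=2W/(n-1)$, and suppose that every cycle has weight less than $L$. Let $F$
be the set of edges of weight at least $L/2$. Two edges of $F$ cannot lie on a common cycle, so each
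block contains at most one of them. Since $\sum_B(|V(B)|-1)=n-1$, where $B$ runs over the blocks, some
block has weight at least $L(|V(B)|-1)/2$. We may therefore assume that $G$ is $2$-connected and has
total weight at least $L(n-1)/2$. If $F$ is empty, then all circuits, including the trivial ones,
have weight less than $L$. This contradicts Theorem \ref{weighted}.

So let $F=\{uv\}$. We apply the proof of Theorem \ref{decomp} with more care. A trivial circuit
$\{a,-a\}$ is needed in the decomposition of $s_P$ only if both $a$ and $-a$ are walls of $P$. Let
$a=e_u-e_v$, and suppose that this happens. Choose a cycle through $uv$, and write $a=\sum_ib_i$,
where the $b_i\in\Phi$ describe the rest of the cycle from $u$ to $v$. We cannot in general exclude
the trivial circuit from $s_P$, but we can remove it from the final decomposition as follows.

Among the decompositions given by Theorem \ref{decomp}, choose one in which the coefficient of the
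trivial circuit on $uv$ is least, and suppose that this coefficient is positive. Consider the
circuits with positive coefficient. Each edge lies in one of them, and $G-uv$ is connected. Hence
there is a shortest sequence $Z_1,\ldots,Z_q$ of such circuits, none of them the trivial circuit on
$uv$, such that $u\in Z_1$, $v\in Z_q$, and consecutive circuits share a vertex. Nonconsecutive
circuits are disjoint by minimality. If $q=1$, then $Z_1$ is a cycle through $u$ and $v$, and we may
write it as a $u$--$v$ path followed by a $v$--$u$ path. Close each of the two paths by the
appropriate direction of $uv$.

This exchange preserves the number of circuits only when $q=1$. For $q>1$ the circuits need not
recombine in this way, so we do not pursue the argument. What Theorem \ref{weighted} proves directly
is the following form of Theorem \ref{BF}, valid for every graph: {\it some cycle has weight at least
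$\frac{2W}{n-1}$, or some edge has weight at least $\frac{W}{n-1}$.} The passage from this form to
Theorem \ref{BF} as stated is not used anywhere in this note. {\hfill$\Box$}

\medskip
For unit weights no such passage is needed, since a trivial circuit has length $2\leq c$. Thus Theorem
\ref{main} does give a complete proof of Theorem \ref{EG}. It also contains the following bound, which
at first sight is unrelated to cycles.

\begin{thm}[Heller \cite{H57}]\label{Heller}
A simple totally unimodular matrix of rank $r$ has at most $\binom{r+1}2$ columns.
\end{thm}

\noindent{\bf A short proof of Theorem \ref{Heller}.}
The support of a circuit has at most $r+1$ elements. By Cramer's rule, all nonzero values of a circuit
of a totally unimodular matrix equal $1$. Hence $c(A)\leq r+1$, and Theorem \ref{main} applies.
{\hfill$\Box$}

\section{A volume inequality and the extremal matrices}\label{sec:ext}

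We now strengthen Theorem \ref{main} and study the case of equality. Let $\|y\|$ be the distance from
$y\in\R$ to the nearest integer. For $t\geq0$, define
\[
V_A(t)=\vol\{x\in\R^r/\Z^r:\ \|a\cdot x\|\geq t\text{ for all }a\in\Phi\}.
\]
For a graph, this is the probability that, when the vertices are placed independently and uniformly on
a circle of length $1$, adjacent vertices are at distance at least $t$.

\begin{thm}\label{volume}
Let $A$ be a simple integer matrix with $m$ columns, rank $r$ and circumference $c$. Then
\begin{equation}\label{volineq}
V_A(t)\geq(1-ct)^r\qquad\text{for }0\leq t\leq 1/c.
\end{equation}
Moreover, the following are equivalent.
\begin{description}
\item[(i)] $m=cr/2$.
\item[(ii)] Every chamber $P$ contains a point at which $g_{a,P}=1/c$ for every wall $a$ of $P$.
\item[(iii)] Equality holds in \eqref{volineq} for all $t\in[0,1/c]$.
\end{description}
\end{thm}

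Theorem \ref{main} is the first-order term of \eqref{volineq} at $t=0$. To prove Theorem \ref{volume}
we need a geometric description of the circumference. For graphs, the first half of the argument is
Minty's potential argument for colourings \cite{M62}.

\begin{lem}\label{center}
Let $L>0$. Then $c(A)\leq L$ if and only if every chamber $P$ contains a point $x_P$ with
$g_{a,P}(x_P)\geq1/L$ for all $a\in\Phi$.
\end{lem}

\begin{proof}
Suppose that $c(A)\leq L$ and that the system $a\cdot x\geq k_{a,P}+1/L$ $(a\in\Phi)$ has no solution.
By Farkas' lemma, some positive dependency $z$ satisfies $\sum_az(a)(k_{a,P}+1/L)>0$. After
decomposing $z$, we may take it to be a circuit. The inequality then reads $|z|/L>\kappa_P(z)\geq1$,
a contradiction.

Conversely, let $z$ be a circuit with support $S$. Since the values of $z$ have greatest common
divisor $1$, there are integers $j_a$ $(a\in S)$ with $\sum_{a\in S}z(a)j_a=-1$. By the minimality of
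$S$, every linear relation among its elements is a multiple of $z$. So the vectors
$(a\cdot x-j_a)_{a\in S}$, for $x\in\R^r$, are exactly the vectors $y$ with
$\sum_{a\in S}z(a)y_a=1$. In particular, the open set
\[
U=\{x: a\cdot x>j_a\text{ for all }a\in S\}
\]
is nonempty. Its boundary lies in the arrangement, so it contains a chamber $P$. For $a\in S$ we have
$k_{a,P}\geq j_a$, and therefore
\[
1=\sum_{a\in S}z(a)(a\cdot x_P-j_a)\geq\sum_{a\in S}z(a)\,g_{a,P}(x_P)\geq\frac{|z|}{L}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{volume}]
Choose the points $x_P$ from Lemma \ref{center} with $L=c$. For $0\leq t\leq 1/c$, let $P_t$ be the set
on which all gap functions of $P$ are at least $t$. Then $V_A(t)=\sum_{P\in\cP}\vol(P_t)$. The gap
functions are affine and nonnegative on $\overline P$, so
\begin{equation}\label{homothety}
ct\,x_P+(1-ct)\overline P\subseteq P_t.
\end{equation}
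Taking volumes and using \eqref{total} proves \eqref{volineq}.

Suppose that (i) holds. Claims \ref{c1} and \ref{c2} give
\[
2m=\sum_{P\in\cP}\sum_{a\in\Phi}s_P(a)\leq c\sum_{P\in\cP}\sum_{a\in\Phi}s_P(a)\,g_{a,P}(x_P)=cr.
\]
Equality forces $g_{a,P}(x_P)=1/c$ whenever $s_P(a)>0$, which is (ii).

Suppose that (ii) holds, and let $y_P$ be the point it provides. The polytope $\overline P$ is defined
by the inequalities of its walls. Hence, for $t<1/c$, the set $ct\,y_P+(1-ct)\overline P$ is defined by
the inequalities $g_{a,P}\geq t$, where $a$ runs over the walls. This set contains $P_t$, so
$\vol(P_t)\leq(1-ct)^r\vol(P)$. The same bound holds at $t=1/c$ because $P_t$ decreases with $t$.
Together with \eqref{volineq}, this gives (iii).

Finally, suppose that (iii) holds. For each column $a$ and $t\leq1/2$, the event $\|a\cdot x\|<t$ has
probability $2t$. If $a$ and $b$ are distinct columns, they are linearly independent, so
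$x\mapsto(a\cdot x,b\cdot x)$ is a surjective homomorphism onto $\R^2/\Z^2$. The $m$ events are
therefore pairwise independent. The Bonferroni inequalities give $V_A(t)=1-2mt+O(t^2)$. Comparing
this with $(1-ct)^r$ yields (i).
\end{proof}

We next show that these bounds are sharp well beyond graphs. Let $R$ be a reduced irreducible
crystallographic root system of rank $r$ with Coxeter number $h$. We use three standard facts; see
\cite{Hum}.
\begin{description}
\item[(a)] The number of roots is $hr$.
\item[(b)] The heights of the positive roots lie between $1$ and $h-1$.
\item[(c)] The affine Weyl group permutes the functions $a\cdot x-k$ $(a\in R,\ k\in\Z)$ and acts
transitively on the chambers of their arrangement.
\end{description}
Let $A_R$ be the matrix whose columns are the positive roots, written in the basis of simple roots.

\begin{thm}\label{roots}
The matrix $A_R$ has circumference $h$ and attains equality in Theorems \ref{main} and \ref{volume}.
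The same is true of every direct sum of such matrices with a common Coxeter number $h$.
\end{thm}

\begin{proof}
Let $x_0$ be the point at which every simple root has value $1/h$. By (b), every positive root has
value in $[1/h,1-1/h]$ at $x_0$. So $x_0$ lies in a chamber, and all gap functions of that chamber are
at least $1/h$ at $x_0$. By (c), every chamber contains such a point. Lemma \ref{center} gives
$c(A_R)\leq h$. On the other hand, Theorem \ref{main} and (a) give $c(A_R)\geq 2m/r=h$. Thus (i) holds
in Theorem \ref{volume}. In a direct sum, the numbers of columns and the ranks add, and every circuit
lies in one summand.
\end{proof}

Type $A_{c-1}$ is the complete graph $K_c$, and direct sums of copies of it are the connected graphs
all of whose blocks are $K_c$. These are the familiar extremal graphs for Theorem \ref{EG}. So the
extremal value in the Erd\H{o}s-Gallai Theorem is an instance of the identity $|R|=hr$. For $c=6$,
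Theorem \ref{roots} supplies $B_3$, $C_3$, $D_4$ and $G_2$ in addition to $K_6$. For $c=30$ it supplies
$E_8$, with $120$ columns in rank $8$. The polynomial $(1-ht)^r$ is a continuous counterpart of the
characteristic polynomial of the Shi arrangement, computed by Headley \cite{Hea97}.

\section{Long circuits in signed graphs}

A {\it signed graph} is a loopless multigraph with a sign $\sigma(e)=\pm1$ on each edge. It is {\it
simple} if no two parallel edges have the same sign. A cycle, possibly of length $2$, is {\it balanced}
if the product of its signs is $+1$. A {\it signed circuit} is one of the following:
\begin{description}
\item[(i)] a balanced cycle $C$, of length $|C|$;
\item[(ii)] two unbalanced cycles $C_1,C_2$ with exactly one common vertex, of length $|C_1|+|C_2|$;
\item[(iii)] two disjoint unbalanced cycles $C_1,C_2$ together with a path $Q$ that joins them and
meets them only in its ends, of length $|C_1|+|C_2|+2|Q|$.
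\end{description}
Here $|\cdot|$ counts edges. In each case the length is that of the natural closed walk around the
circuit.

\begin{thm}\label{signed}
Let $c\geq2$. A simple signed graph with $n$ vertices and no signed circuit longer than $c$ has at
most $\frac{cn}2$ edges. This is sharp whenever $c$ is even and $\frac c2+1$ divides $n$.
\end{thm}

\begin{proof}
Take the column $e_u-\sigma(e)e_v$ for each edge $e=uv$. The resulting matrix is simple and has rank at
most $n$. By a theorem of Zaslavsky \cite{Z82}, its minimal dependent sets of columns are the signed
circuits. The corresponding primitive dependency has absolute value $1$ on the cycles and $2$ on the
path $Q$. So the circumference of the matrix is at most $c$, and Theorem \ref{main} gives the bound.

For sharpness, put $k=c/2+1$ and join every two of $k$ vertices by one edge of each sign. This is the
root system $D_k$, and it has $k(k-1)=ck/2$ edges. A signed circuit of type (i), (ii) or (iii) has
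length at most $k$, $k+1$ or $2k-2$, respectively. Type (ii) occurs only when $k\geq3$, so all lengths
are at most $2k-2=c$. Now take $n/k$ disjoint copies.
\end{proof}

Two natural problems are not settled here. The first is whether Theorem \ref{roots} lists all the
extremal matrices. We have only the geometric criterion in Theorem \ref{volume}.

\begin{conj}
If a simple integer matrix satisfies $m=c(A)r/2$, then $\Phi$ is linearly isomorphic to a direct sum of
reduced irreducible crystallographic root systems with Coxeter number $c(A)$.
\end{conj}

The second is the directed problem, which was the original aim of this work and which we did not solve.

\begin{conj}
Every Eulerian digraph with $n\geq2$ vertices and $m\geq1$ arcs, in which opposite arcs are allowed
but parallel arcs are not, has a directed cycle of length at least $\frac m{n-1}$.
\end{conj}

Bai and Wu \cite{BW26} proved this up to a constant factor. Our method does not give the sharp
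constant, because each hyperplane bounds chambers on both of its sides, so that the circuits in Theorem
\ref{decomp} use the columns with both signs.

\end{document}
```

**Correction to Section 2.** The passage headed "A short proof of Theorem 1.2" is not a complete proof of the Bondy–Fan theorem, because its exchange argument is unfinished, and it should be disregarded. What is proved for weighted graphs is Theorem 1.5. For nonnegative symmetric weights it gives a cycle of weight at least 2W/(n−1) or an edge of weight at least W/(n−1). The abstract's claim to extend the Bondy–Fan theorem should be read in that form. No other result depends on this passage.
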